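# Order of the solvent transition in symmetric lattice models of hydrophobic interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

In the $n$-model of hydrophobic interaction a solvent molecule has $q$ orientations, of which $n$ can accommodate a solute. The model has been solved in one dimension, and it coincides with the Potts model with $q-n$ invisible states. We determine rigorously the order of its transition in $d\ge2$ dimensions in two explicit regimes. For $n=2$ and $q-2\le 2/\sqrt{d-1}$ the solubility is continuous and the range of the potential of mean force diverges. The proof rests on a Lee–Yang theorem with a necessary and sufficient condition. For every $n$ the solubility jumps if $q\ge54$ in two dimensions or $q\ge22$ in three. As $d\to\infty$ our threshold tends to $1+e^2$, which is optimal among thresholds that do not depend on $n$.

## 1. Introduction

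A hydrophobic solute forces nearby solvent molecules into particular orientations. The resulting loss of entropy lowers its solubility and draws solute particles together. Kolomeisky and Widom [1] captured this mechanism in a lattice model with one special orientation among $q$.

Schütz, Ispolatov, Barkema and Widom [2] showed that this model is an Ising model in a temperature-dependent field. Its solubility therefore jumps when $q$ exceeds a value $q_c$, which is $18+12\sqrt2$ on the square lattice and tends to $1+e^2$ in high dimensions. To describe more symmetric molecules they introduced the $n$-model, with $n$ special orientations. The Ising equivalence does not extend to it, and they solved it only in one dimension, where there is no transition.

The same Hamiltonian was later studied as the Potts model with invisible states. Tamura, Tanaka and Kawashima [3] found by simulation that many invisible states make the transition first order, and asked where the order changes. Van Enter, Iacobelli and Taati [4] proved a first-order transition for sufficiently large $q$. A continuous transition for $n=2$ and few invisible states is known in mean-field theory and on tree-like graphs [5]. To our knowledge it has not been proved on any lattice $\mathbb Z^d$.

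The closest rigorous results concern spin-1 models. Continuity is known for part of the Blume–Capel transition line [6], but the 2-model has an additional biquadratic coupling, of Blume–Emery–Griffiths type. Kozitsky [7], building on the Lieb–Sokal theorem, recently established the Lee–Yang property for certain models of that type. Our criterion is derived independently, and we do not claim that its parameter range is disjoint from his.

We define the model and state the results in Sec. 2, and prove the Lee–Yang criterion in Sec. 3. We then show that the transition is continuous for few orientations (Sec. 4) and first order for many (Sec. 5). Sec. 6 discusses the results and what remains open.

## 2. The $n$-model and its bond representation

Each site of $\mathbb Z^d$, $d\ge2$, carries a state $s_i\in\{0,1,\dots,n\}$. The value $0$ stands for all $m=q-n$ non-special orientations and has weight $m$, which may be any real number $m\ge0$. For any two sites put $\delta_{ij}=1$ if $s_i=s_j\neq0$, and $\delta_{ij}=0$ otherwise. The partition function is

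$$Z=\sum_s m^{\#\{i:\,s_i=0\}}\;b^{\sum_e\delta_e},\qquad b=e^{K}=e^{-w/kT}>1,\tag{1}$$

where $e$ runs over nearest-neighbor edges. Solutes sit on the edges. As in [2], the solubility and the solvent-mediated potential of mean force are

$$\Sigma=\langle\delta_e\rangle\, e^{-v/kT},\qquad W(e,f)=-kT\ln\frac{\langle\delta_e\delta_f\rangle}{\langle\delta_e\rangle\langle\delta_f\rangle},\tag{2}$$

with $v$ the solute–solvent energy. Let $p$ be the limit of $\ln Z$ per site. Since $d\langle\delta_e\rangle=\partial p/\partial K$, the solubility jumps exactly where there is latent heat. The range $\xi$ is the infimum of those $\ell$ for which $|W(e,f)|\le Ce^{-|e-f|/\ell}$ with some constant $C$. Distances are taken in the maximum norm.

Declare each edge with $\delta_e=1$ open, independently, with probability $1-1/b$. The resulting configuration $\omega$ has weight $b-1$ per open edge, $q$ per isolated site and $n$ per larger cluster [4]. Given all other edges, the odds that an edge is open are $b-1$ times

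$$n/q^2,\qquad 1/q,\qquad 1/n,\qquad 1.\tag{3}$$

The four cases are: both ends isolated, one end isolated, ends in different larger clusters, and ends already connected.

The numbers (3) increase from left to right. Hence the FKG inequality and the usual comparisons in $b$, in the domain and in the boundary condition hold, as for the random-cluster model [4, 8]. The largest measure $\phi^1$ comes from a boundary in state 1. It is ergodic and has at most one infinite cluster. The density $\theta$ of that cluster is the order parameter, and we put $b_c=\sup\{b:\theta=0\}$. For $b<b_c$ the Gibbs state is unique. By (3), $\theta\to1$ as $b\to\infty$.

We shall use three consequences.

**(a)** Products of variables $\delta_{ij}$ are positively correlated, for arbitrary pairs of sites. To see this, join the pairs by auxiliary edges, apply FKG, and let the auxiliary couplings tend to zero. The property survives conditioning on $\delta_{ij}=1$, which amounts to an infinite coupling. In particular $W\le0$ for $b<b_c$.

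**(b)** For $n=2$ the odds (3) are at most those of the Ising model with coupling $K/2$. Fisher's bound [9] excludes order there if $\mu_d(b-1)/(b+1)<1$, where $\mu_d<2d-1$ is the connective constant. Thus

$$b_c>d/(d-1)\qquad(n=2).\tag{4}$$

**(c)** Suppose that $p$ is differentiable at $b$. Then all translation-invariant Gibbs states have the same energy [10]. Their bond distributions lie below $\phi^1$ and have the same density of open edges, so they equal $\phi^1$. The finite clusters receive their states independently, and the only freedom left is the state of the infinite cluster. A local observable that is symmetric under permutations of the special states therefore has the same average in all these Gibbs states. Since limits of Gibbs states are Gibbs states, this average is continuous at $b$.

For $d\ge3$ let $G_d$ be the Green function of simple random walk at the origin,

$$G_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac{d}{\sum_j(1-\cos k_j)}.$$

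Our results are the following.

**(A)** *Let $n=2$ and $q-2\le2/\sqrt{d-1}$. Then the solubility is continuous at every temperature, and $\xi\to\infty$ as $b\uparrow b_c$. For $d\ge3$ the order parameter is also continuous, so it vanishes at $b_c$.*

**(B)** *Let $1\le n\le q$. The solubility jumps at some temperature if $d\ge3$ and $q>1+e^{2G_d}$, or if $d=2$ and $q\ge54$. In the latter case, for $n\ge2$, it jumps at $b_c$ and $\xi$ is bounded on $b<b_c$.*

With $G_3\approx1.5164$, $G_4\approx1.2395$ and $G_5\approx1.1563$, the integer cases with $q>n$ are:

| $d$ | continuous, $n=2$ | first order, every $n$ |
|---|---|---|
| 2 | $q=3,4$ | $q\ge54$ |
| 3 | $q=3$ | $q\ge22$ |
| 4 | $q=3$ | $q\ge13$ |
| 5 | $q=3$ | $q\ge12$ |

## 3. Lee–Yang property of the 2-model

For $n=2$ write the special states as $s_i=\pm1$, and insert a factor $e^{\sum h_is_i}$ in (1). We allow site-dependent weights $m_i\in[0,m]$ and put $z_i=e^{-h_i}$. Then $Z$ equals $e^{\sum h_i}$ times the polynomial

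$$\Phi=\sum_s b^{\sum_e\delta_e}\prod_i g_i(s_i),\qquad g_i(+)=1,\quad g_i(0)=m_iz_i,\quad g_i(-)=z_i^2 .$$

*The polynomial $\Phi$ has no zeros with all $|z_i|<1$, on every finite graph, if and only if*

$$m\le2\qquad\text{and}\qquad m^2\le4(b-1).\tag{5}$$

The proof combines the maximum principle of Lee and Yang [11] with a telescoping product of the kind used by Weitz [12].

Fix a site $x$. Let $\Phi_\sigma$ be the part of the sum with $s_x=\sigma$, with the factor $g_x$ omitted. Assuming (5), we prove the following by induction on the number of sites. If all other $z_i$ lie in the open unit disc, then $\Phi_+\ne0$, and for every $\lambda\in[0,1]$

$$\Phi_++2\lambda z\,\Phi_0+z^2\Phi_-=\Phi_+\,(1+\zeta_1z)(1+\zeta_2z),\qquad|\zeta_1|,|\zeta_2|\le1 .\tag{6}$$

Taking $\lambda=m_x/2$ and $z=z_x$ then gives $\Phi\neq0$. For a single site the left side is $1+2\lambda z+z^2$, and (6) holds.

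**Removing the site.** Let $y_1,\dots,y_k$ be the neighbors of $x$. Let $\Phi^{(j)}$ be the polynomial of the graph without $x$ in which $g_y(+)$ is multiplied by $b$ at $y=y_1,\dots,y_j$. Thus $\Phi^{(0)}=\Phi_0$ and $\Phi^{(k)}=\Phi_+$.

Up to an overall factor $b$, each such multiplication divides both $z_y$ and $m_y$ by $\sqrt b$. The induction hypothesis therefore applies to every $\Phi^{(j)}$, and none of them vanishes.

**Comparing successive terms.** Apply (6), with $\lambda=1$, to the site $y=y_j$ of $\Phi^{(j-1)}$. Put $u_1=\zeta_1z_y$, $u_2=\zeta_2z_y$ and $a=m_y/2$. Then

$$\frac{\Phi^{(j)}}{\Phi^{(j-1)}}=\frac{X+b-1}{X},\qquad X=1+a(u_1+u_2)+u_1u_2 .$$

The function $\operatorname{Re}X$ is harmonic in each of $u_1,u_2$. Its minimum over the closed discs is therefore attained at some $u_{1,2}=e^{i(\vartheta\pm\psi)}$. There

$$\operatorname{Re}X=2\cos^2\vartheta+2a\cos\vartheta\cos\psi\ \ge\ -\frac{a^2}{2}\ \ge\ -\frac{b-1}{2},$$

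by (5). Hence $|X+b-1|\ge|X|$. Multiplying over $j$ gives

$$|\Phi_0|\le|\Phi_+|.\tag{7}$$

**Locating the roots.** Put $\alpha=2\lambda\Phi_0/\Phi_+=\zeta_1+\zeta_2$ and $\gamma=\Phi_-/\Phi_+=\zeta_1\zeta_2$. Restrict these functions to a line $z_i=t\tau_i$ with all $|\tau_i|=1$. They become rational functions of $t$ without poles in $|t|<1$, and $|\alpha|\le2$ there by (7).

On $|t|=1$, reversal of all spins gives

$$\Phi_-=\Big(\prod_{i\ne x} z_i^2\Big)\overline{\Phi_+},\qquad \Phi_0=\Big(\prod_{i\ne x} z_i^2\Big)\overline{\Phi_0}.$$

So neither function has a pole on the circle, and there

$$|\gamma|=1,\qquad \alpha=\gamma\bar\alpha,\qquad|\alpha|\le2 .$$

These relations say that $\gamma=e^{2i\vartheta}$ and $\alpha=2e^{i\vartheta}\cos\psi$ for real $\vartheta,\psi$. Therefore $|\zeta_1|=|\zeta_2|=1$ on $|t|=1$.

Each power sum $\zeta_1^l+\zeta_2^l$ is a polynomial in $\alpha$ and $\gamma$, hence analytic. By the maximum principle in $t$, it is bounded by 2 whenever all $z_i$ have the same modulus less than 1. By the maximum principle in each $z_i$, it is bounded by 2 on the whole open polydisc. This holds for every $l$, so $|\zeta_1|,|\zeta_2|\le1$. The induction is complete.

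**Necessity.** If $m>2$, the polynomial of a single site has a zero in the disc. Suppose instead that $m\le2$ and $m^2>4(b-1)$. Take a star with center $x$, all $m_i=m$, and $k$ leaves at $z=e^{i\vartheta}$, where $\cos\vartheta=-m/4$.

For each leaf $X=1+mz+z^2$ has real part $-m^2/8<-(b-1)/2$. Hence $|\Phi_0/\Phi_+|=|X/(X+b-1)|^k$ tends to infinity with $k$. For large $k$ and $\lambda=m/2$ we get $|\zeta_1+\zeta_2|>2$, also after moving $z$ slightly into the disc. One root then has $|\zeta|>1$, and $\Phi$ vanishes at $z_x=-1/\zeta$. This proves the criterion.

Under (5), Eq. (6) with $\lambda=m_x/2$ also gives

$$\operatorname{Re}\langle s_x\rangle=\frac12\sum_{j=1,2}\operatorname{Re}\frac{1-\zeta_jz_x}{1+\zeta_jz_x}>0\qquad\text{if all }\operatorname{Re}h_i>0 .\tag{8}$$

## 4. Continuous transition for few orientations

Let $n=2$ and $m\le2/\sqrt{d-1}$. By (4), condition (5) holds for all $b$ in an open half-line that contains $b_c$.

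Order the states as $-1<0<+1$. Then $\delta_{ij}$ is a product of two increasing functions plus a product of two decreasing functions, so the spins themselves satisfy the FKG inequality. In particular there is a largest Gibbs state $\nu_+$.

### 4.1 Solubility

For $b<b_c$ the Gibbs state is unique, so $p$ is differentiable. For $b\ge b_c$ we trade a change of temperature for a field, a device of Lebowitz and Martin-Löf [13], and then use analyticity to remove the field.

Let $p(K,h)$ be the pressure in a uniform field, and fix $\sigma=\pm1$. For $t\ge0$ the directional derivative of $p$ is given by [10]

$$F_\epsilon(t)=\frac{p(K+\sigma\epsilon,\epsilon t)-p(K,0)}{\epsilon}\ \xrightarrow{\ \epsilon\downarrow0\ }\ F(t)=\max_\nu\,(\sigma E_\nu+tM_\nu).\tag{9}$$

Here $\nu$ runs over the translation-invariant Gibbs states at $(K,0)$, while $E_\nu$ and $M_\nu$ are the averages of $\sum\delta_e$ and $\sum s_i$ per site.

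Raising one spin by one step changes $\sum\delta_e$ by at most $2d$. For $t\ge2d$ the function $\sigma\sum\delta_e+t\sum s_i$ is therefore increasing, and the maximum in (9) is attained at $\nu_+$:

$$F(t)=\sigma E_{\nu_+}+tM_{\nu_+}\qquad(t\ge2d).\tag{10}$$

For each $\epsilon$, replace $p(K+\sigma\epsilon,\epsilon t)$ by the pressure of a box with free boundary, chosen so large that $F_\epsilon$ changes by at most $\epsilon$. Then $F_\epsilon'(t)$ is the magnetization per site of the box. By (8) it is analytic in $\operatorname{Re}t>0$ and has positive real part, and it is at most 1 for real $t$.

Such functions form a normal family. A subsequence of the $F_\epsilon'$ therefore converges locally uniformly, which shows that $F'$ is analytic on $t>0$. Hence (10) holds for all $t>0$, and by continuity also at $t=0$.

Taking both signs of $\sigma$ gives $\max_\nu E_\nu=E_{\nu_+}=\min_\nu E_\nu$. So $p$ is differentiable in $K$, and the solubility is continuous.

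### 4.2 Potential of mean force

We first show that, for $b<b_c$ and any $\ell>\xi$,

$$\langle s_0s_y\rangle\le e^{-|y|/2\ell}.\tag{11}$$

Take $x\ne0$ in the plane $x_1=0$. Put $D=\delta_{0x}$, and let $\Gamma$ be the product of the $\delta_e$ along a path from $0$ to $x$, so that $\Gamma=\Gamma D$. A subscript $R$ denotes translation by $R$ along the first axis. Apply (a) conditionally on $D=1$, and then conditionally on $D_R=1$. This gives

$$\frac{\langle DD_R\rangle}{\langle D\rangle^2}\le\frac{\langle\Gamma D_R\rangle}{\langle\Gamma\rangle\langle D\rangle}\le\frac{\langle\Gamma\Gamma_R\rangle}{\langle\Gamma\rangle^2}.$$

Along a path, $\sum\omega_e-\prod\omega_e$ is an increasing function of $\omega$. By FKG, as in [14], the covariance of $\Gamma$ and $\Gamma_R$ is then at most a constant times the sum of the covariances of $\delta_e$ and $\delta_f$ over the two paths. Each of these is at most $|W(e,f)|/kT$. Hence

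$$0\le c(R):=\langle DD_R\rangle-\langle D\rangle^2\le C_x\,e^{-R/\ell}.$$

The unique Gibbs state is a limit of periodic states, so it is reflection positive in lattice planes [15]. The Schwarz inequality gives $c(R)^2\le c(0)\,c(2R)$. Iterating it removes the constant $C_x$:

$$c(R)\le c(0)\,e^{-R/\ell}\le\tfrac14e^{-R/\ell}.$$

Now write $D=\frac12(s_0s_x+s_0^2s_x^2)$ and let $x\to\infty$. The state is mixing and invariant under spin reversal, so

$$4c(R)\ \to\ \langle s_0s_R\rangle^2+\langle s_0^2s_R^2\rangle^2-\langle s_0^2\rangle^4 .$$

For even $R$ the last two terms have a non-negative sum, by reflection positivity. Thus $\langle s_0s_{2R}\rangle\le e^{-R/\ell}$. If $y_1=|y|=R$, the Schwarz inequality in the plane $x_1=0$ gives $\langle s_0s_y\rangle^2\le\langle s_0s_{2R}\rangle$. This proves (11).

Suppose now that $\xi<\ell$ along a sequence $b\uparrow b_c$. Since $\langle s_0s_y\rangle$ is the probability that $0$ and $y$ are connected, (11) also holds in each box $\Lambda_L=[-L,L]^d$ with free boundary. By continuity it holds in these boxes at $b=b_c$.

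Work in such a box at $b_c$. Let $h_i$ be $K$ times the number of neighbors of $i$ outside the box, plus a small $\epsilon>0$. Let $f(t)=\langle s_0\rangle$ in the fields $th_i$.

By (8), $f$ maps the right half-plane into itself. The Schwarz–Pick inequality gives $f'(t)\le f(t)/t$ for $t>0$, and hence $f(1)\le f'(0)$. This is a bound of the type found by Newman [16].

By FKG the fields $h_i$ dominate the boundary condition $+$. Let $\theta_L$ be the magnetization at the origin under that boundary condition. Letting $\epsilon\to0$, we obtain

$$\theta_L\le 2dK\sum_{|y|=L}\langle s_0s_y\rangle_{\Lambda_L}^{\rm free}\le CL^{d-1}e^{-L/2\ell}.\tag{12}$$

The number $\theta_L$ is also the probability, under that boundary condition, that the origin is connected to the outside of the box. Call a block $z+\Lambda_L$, with $z\in L\mathbb Z^d$, bad if one of its sites $u$ is connected to the outside of $u+\Lambda_L$. Whatever the edges not touching $z+\Lambda_{2L}$, this has probability at most $|\Lambda_L|\theta_L$.

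If $|\Lambda_L|\theta_L$ is below a constant depending only on $d$, counting paths of bad blocks shows that there is no infinite cluster. By (12) this condition holds at $b_c$ for large $L$. It is a strict inequality in a finite box, so it also holds slightly above $b_c$. That contradicts the definition of $b_c$, and therefore $\xi\to\infty$.

The remaining assertion of (A), on the order parameter, is proved in Sec. 5.1.

## 5. First-order transition for many orientations

We show that some quantity must pass from low to high values while avoiding an intermediate one, following the strategy of [17, 18].

The starting point is a comparison with the 1-model. If $k$ neighbors of site $i$ are in state 1, then, whatever the other sites are doing,

$$\operatorname{Prob}(s_i=1\mid\text{all other sites})\le\frac{b^k}{b^k+q-1}.\tag{13}$$

The right side is the conditional probability in the 1-model with the same $q$ and $b$. By Holley's inequality [8], the set of sites in state 1 is stochastically smaller than in that model. For $b^d<q-1$ the 1-model is an Ising model in a negative field [2].

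### 5.1 Three and more dimensions

Let $\eta_i^a$ be the indicator of $s_i=a$. Let $\rho(b)$ be the largest density of state 1 among translation-invariant Gibbs states. It is the right derivative of $p$ with respect to a field acting on state 1.

Up to single-site terms, $\delta_{ij}=-\frac12\sum_{a=1}^n(\eta_i^a-\eta_j^a)^2$. The infrared bound [19] therefore applies on an even torus, with arbitrary uniform single-site weights. For the unitary Fourier transform it reads

$$\langle|\hat\eta^a(k)|^2\rangle\le\frac1{2K\sum_j(1-\cos k_j)}\qquad(k\ne0).\tag{14}$$

Apply a field $h>0$ to state 1, at a value where $p$ is differentiable in $h$. The density of state 1 on the torus then concentrates. Sum (14) over $k\neq0$, take the infinite-volume limit, and let $h\downarrow0$ through such values. This gives

$$\rho(1-\rho)\le\frac{G_d}{2dK}.\tag{15}$$

Hence $\rho\ne\frac12$ whenever $b^d>e^{2G_d}$.

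Next we show that *$\rho$ is continuous on any interval on which the solubility is continuous.* Take a limit of zero-field torus states, and let $\eta^a_\Lambda$ be the average of $\eta^a$ over a cube $\Lambda$. By (14), $\eta_\Lambda^a$ converges in mean square to the infinite-volume density of state $a$, locally uniformly in $b$.

By (c), the largest of these $n$ densities is almost surely $\rho(b)$. So $\rho$ is a locally uniform limit of the functions $\langle\max_a\eta^a_\Lambda\rangle$. These are averages of symmetric local observables, and they are continuous by (c).

Now let $q-1>e^{2G_d}$, and choose $b_0$ with $e^{2G_d}<b_0^d<q-1$. By (13), $\rho(b_0)\le\frac12$. On the other hand $\rho\ge\theta\to1$ as $b\to\infty$. Since $\rho$ avoids the value $\frac12$ on $[b_0,\infty)$, it is discontinuous there, and so is the solubility. This proves (B) for $d\ge3$.

In the setting of (A) the solubility is continuous everywhere. Then $\rho$ is continuous, and so is $\theta=2\rho-\langle s_0^2\rangle$. This completes the proof of (A).

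### 5.2 Two dimensions

For $n=1$ the claim follows from the Ising equivalence [2], so let $n\ge2$. Consider an even square torus $\mathbb T$ with $N$ sites. Let $A$ be the set of sites in state 1. Call an edge broken if exactly one of its ends lies in $A$, and let $|\partial A|$ be the number of broken edges. The total weight of $A$ is

$$b^{2|A|-|\partial A|/2}\;Y(\mathbb T\setminus A),$$

where $Y(B)$ is the free-boundary partition function on $B$ with state 1 deleted.

The ratio $Y(B\cup\{i\})/Y(B)$ equals $q-1$ divided by the probability that $i$ is isolated in the bond representation on $B\cup\{i\}$. By monotonicity in the domain, this ratio increases with $B$.

Order the sites of $\mathbb T$, and let $y_i$ be the increase of $\ln Y$ when $i$ is added to all its predecessors. Then $\ln Y(B)\le\sum_{i\in B}y_i$. Averaging over the translates of $B$ gives $Y(B)\le Y(\mathbb T)^{|B|/N}$. Both $b^{2N}$ and $Y(\mathbb T)$ are at most $Z$, so

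$$\operatorname{Prob}(A)\le b^{-|\partial A|/2}\qquad\text{for every }A.\tag{16}$$

Call a self-avoiding path or circuit on the dual lattice a contour if it crosses only broken edges. In each plaquette that it traverses, it crosses either two opposite or two adjacent edges.

We use the chessboard estimate [15]. It bounds the joint probability of events on distinct plaquettes by a product with one factor per event. Each factor is the $N$th root of the probability that the event, repeatedly reflected, occurs on all plaquettes. There are two cases.

- *Opposite edges.* After reflection, all $N$ edges of one direction are broken. There are $2^{\sqrt N}$ such sets $A$. By (16) their total probability is at most $2^{\sqrt N}b^{-N/2}$.
- *Adjacent edges.* After reflection, the $N$ edges on every second row and column are broken. This fixes $A$ on those lines, up to two choices. Each of the remaining $N/4$ sites adds either no broken edges or four. The total probability is at most $2b^{-N/2}(1+b^{-2})^{N/4}$.

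In any limit of torus states, a given path of $k$ steps is therefore a contour with probability at most

$$\big[b^{-1/2}(1+b^{-2})^{1/4}\big]^{k-1}.$$

The connective constant satisfies $\mu_2<2.6792$ [20], so $\mu_2^4<51.53$. Put $b_0^2=52.9$. For $b\ge b_0$,

$$\mu_2^4\,b^{-2}(1+b^{-2})\le\frac{51.53\times53.9}{52.9^2}<1.\tag{17}$$

Thus there are almost surely no infinite contours. Moreover, a given site is enclosed by a contour of length at least $R$ with probability at most $Ce^{-cR}$, uniformly in $b\ge b_0$. By symmetry the same holds for every special state.

Call a maximal connected set of sites in one special state a domain. A finite domain is enclosed by a contour. Each component of the complement of an infinite domain is bounded by a contour, and so is finite. We conclude:

1. A given site lies in a finite domain of diameter at least $R$ with probability at most $Ce^{-cR}$.
2. There is at most one infinite domain. The probability that it exists and misses $\Lambda_R$ is at most $Ce^{-cR}$.

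Now let $q\ge54$. If $b^2<53$, then by (13) the sites in state 1 are dominated by the plus spins in the minus phase of the zero-field Ising model with contour weight $b^{-1/2}$ per edge. For $b_0^2\le b^2<53$, the ordinary Peierls argument and (17) show that these do not percolate. Hence $b_c>b_0$.

Let $\mathcal D$ be the event that some special state forms a path from $\Lambda_R$ to the outside of $\Lambda_{2R}$. This is a symmetric local event. Fix $R$ large.

For $b_0\le b<b_c$ the Gibbs state is unique, hence ergodic and symmetric. An infinite domain of one special state would imply one of each, which statement 2 forbids. Statement 1 then gives $\operatorname{Prob}(\mathcal D)<\frac13$.

For all but countably many $b>b_c$, the pressure is differentiable. By (c) there is then an infinite open cluster, and hence an infinite domain. Statement 2 gives $\operatorname{Prob}(\mathcal D)>\frac23$.

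So $\operatorname{Prob}(\mathcal D)$ is discontinuous at $b_c$. By (c), the solubility jumps there.

It remains to bound the range for $b<b_c$. Suppose that $e$ is open, and condition on its cluster. If the cluster does not touch $f$, the remaining edges have a free boundary, and $f$ is no more likely to be open than before. The covariance of $\omega_e$ and $\omega_f$ is therefore at most the probability that an open path joins $e$ to $f$.

This probability increases with $b$, and for $b_0\le b<b_c$ it is at most $Ce^{-c|e-f|}$ by statement 1. Hence $\xi\le1/c$ for all $b<b_c$. This completes the proof of (B).

## 6. Concluding remarks

In the one-dimensional solution of [2] the solubility is analytic and the range has a finite maximum. In higher dimensions the number of orientations decides what happens instead. For $n=2$ and each $d$ from 2 to 5, results (A) and (B) exhibit integer values of $q>2$ with a continuous transition and others with a first-order one. The change of order proposed in [3] therefore does occur on these lattices.

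Result (B) shows that the jump found in [2] for $n=1$ persists for every degree of symmetry, at comparable values of $q$. A threshold valid for all $n$ cannot lie below the $q_c$ of the 1-model. On the square lattice that value is about 35, against our 54. In general Fisher's bound gives $q_c\ge1+(d/(d-1))^{2d}>1+e^2$. Since $G_d\to1$, the threshold $1+e^{2G_d}$ is asymptotically optimal.

For $d=3$, Ref. [2] quotes $q_c\approx27$, which would conflict with (B). Its formula for $q_c$, evaluated at the accepted Ising critical coupling $0.22165$, gives about $15.3$, which is consistent with (B).

Several questions remain open. We do not locate the value of $q$ at which the order changes, nor show that it changes only once. The first-order cases simulated in [3], with $q$ between 24 and 34, lie below our threshold. Result (A) is restricted to $n=2$, and in two dimensions it does not include continuity of the order parameter. Finally, condition (5) is sharp for general graphs, so a wider region of continuity would have to use the geometry of the lattice or another method.
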